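\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{{\rm Li}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\CF}{C_{\rm F}}
\newcommand{\Win}{{\cal W}_{\rm in}}
\newcommand{\Wout}{{\cal W}_{\rm out}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bG}{{\boldsymbol\Gamma}}
\begin{document}
\title{World-line resummation of the Drell-Yan cross-section at finite
cusp angle: Bloch-Nordsieck violation at three loops and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soft divergences in the annihilation of two massive quarks fail to
cancel from two loops on. We show that in a conformal gauge theory the
non-cancelling terms of the eikonal cross-section sum, to all orders, to
a finite factor. It is fixed by the imaginary part of the cusp anomalous
dimension and by the correlator of two circular Wilson loops. From this
relation we obtain the three-loop non-cancelling divergence of QCD in
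closed form, for arbitrary relative velocity and any number of colors
and flavors, and we resum the associated logarithms at next-to-leading
accuracy.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The resummation of soft gluon radiation in the Drell-Yan process goes
back several decades \cite{CSS}, and so does its formulation in terms of
Wilson lines \cite{KM}. Karanikas, Ktorides and Stefanis \cite{KKS}
derived it from the world-line path integral. They isolated the paths
which are straight on either side of the annihilation point, computed
the one-gluon corrections as functions of the cusp angle $\gamma$, and
exponentiated them for $Q^2\gg m^2$. Real and virtual gluons carry the
same anomalous dimension in their calculation, so the infrared (IR)
cutoff $\lambda$ drops out of the cross-section. In the massless limit
the anomalous dimensions of this Sudakov factor have since been computed
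to four loops \cite{fourloop}.

Much less is known at finite $\gamma$, where the cancellation of
$\lambda$ fails. Doria, Frenkel and Taylor, and Di'Lieto {\it et al.},
found an uncancelled soft divergence at order $\alpha_s^2$ \cite{DFT}.
It is suppressed by $m^4/Q^4$, and IR safety in the high-energy limit
was argued to hold to all orders in Ref.~\cite{FGT}. Catani, Ciafaloni
and Marchesini analyzed the leading non-cancelling terms to all orders
by means of coherent states \cite{CCM}, and we claim no novelty for this
first tower of logarithms (see also \cite{Ward}, and \cite{CCC} for the
electroweak analogue). More recently, Caola, Melnikov, Napoletano and
Tancredi rederived the two-loop pole by continuing the one-loop soft
current from outgoing to incoming quarks \cite{CMNT}. To our knowledge,
neither the complete three-loop divergence nor the second tower of
logarithms has been determined. A direct calculation would involve
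three-loop correlations among four massive lines, two on each side of
the cut; for recent work on three-line correlations see \cite{tripole}.

In this paper we determine both without evaluating a three-loop diagram.
The tool is an all-order relation between annihilation and production,
Eq.~(\ref{eq:main}), which holds in any conformal gauge theory. Its
consequences for QCD are the three-loop coefficient (\ref{eq:Sigma}) and
the resummed cross-section (\ref{eq:NLL}), (\ref{eq:final}).

The derivation borrows several ideas. Time-like Wilson lines were
treated as static charges in hyperbolic space in Ref.~\cite{CSSS}. The
thermal nature of the conformal vacuum on that space is known from
Refs.~\cite{thermal}, and circular Wilson loops were interpreted as its
Polyakov loops in Ref.~\cite{LM}. Complex dilatations were used to
connect phases with anomalous dimensions in Ref.~\cite{CHW}. Information
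is passed from the conformal theory to QCD through the critical point in
$4-2\epsilon$ dimensions, as in Refs.~\cite{Vlad,BMMS}. We work in
perturbation theory and take as given the renormalization and
short-distance expansion of Wilson lines \cite{BNS}, as well as their
conformal covariance at a fixed point.

The paper is organized as follows. Section \ref{sec:basic} defines the
cross-section and reduces its cutoff dependence to two anomalous
dimensions, which are computed to two loops in Section
\ref{sec:second}. Section \ref{sec:allorder} derives the all-order
relation. Section \ref{sec:third} extracts from it, with the help of an
Appendix, the three-loop result. The resummation is carried out in
Section \ref{sec:resum}, and the last section contains our conclusions.

\section{Basic world-line expressions at finite cusp angle}
\label{sec:basic}

Consider $SU(N)$ gauge theory with $n_f$ massless flavors in
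$d=4-2\epsilon$ dimensions. The $\overline{\rm MS}$ coupling
$a=\alpha_s/\pi$ obeys
\begin{equation}
 \frac{da}{d\ln\mu}=-2\epsilon a-\frac{\beta_0}{2}a^2
 -\frac{\beta_1}{8}a^3-\ldots,
\label{eq:beta}
\end{equation}
with $\beta_0=\frac{11}{3}N-\frac23 n_f$ and
$\beta_1=\frac{34}{3}N^2-\frac{10}{3}Nn_f-2\CF n_f$. A subscript $n$ on
a perturbative series, or a superscript $(n)$, denotes the coefficient
of $a^n$. The massive quark and antiquark have four-velocities $v_1,v_2$
and color generators $t_1^a,t_2^a$. We keep $\gamma>0$ fixed and write
\begin{equation}
 \cosh\gamma=v_1\cdot v_2,\qquad c=\coth\gamma,\qquad
 F=\gamma c-1,\qquad \xi={\rm e}^{-2\gamma}.
\end{equation}
Thus $1/c$ is the relative velocity, and $\xi\simeq m^4/Q^4$ at high
energy.

Gluons much softer than $m$ couple to the straight world-lines through
\begin{equation}
 U(x)=T\exp\Big[ig\sum_{i=1,2}\int_{-\infty}^0 ds\,
 v_i\cdot A^a(x+sv_i)\,t_i^a\Big],\qquad J(x)=N\langle s|U(x).
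\end{equation}
Here $T$ orders both fields and color matrices, and $|s\rangle$ is the
normalized color singlet. The eikonal cross-section is
\begin{equation}
 \Win(b)=\langle J^\dagger(b)J(0)\rangle ,
\label{eq:Win}
\end{equation}
where $b$ is conjugate to the radiated momentum. It is transverse for
the $Q_T$ distribution and time-like for the threshold distribution. For
on-shell quarks the brackets denote the vacuum expectation value
averaged over the $N^2$ initial colors, so that $\Win=1$ at lowest
order. More generally, they may include any gauge-invariant way of
closing the contours at distances of order $1/\lambda\gg|b|$.

We also need the production cross-section $\Wout(b)$, in which the lines
run from a singlet vertex to the future and their final colors are
summed. It is normalized to one at lowest order, and it is IR finite by
unitarity.

The vertex $J$ is understood to be renormalized,
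$dJ/d\ln\mu=-\Gamma_J J$, with \cite{KR,FNPY}
\begin{equation}
 \Gamma_J=\CF\,G(\gamma-i\pi),\qquad
 G(\beta)=\hat a\,(\beta\coth\beta-1)+\frac N2a^2H(\beta)+{\cal O}(a^3),
\label{eq:G}
\end{equation}
where
\begin{align}
 \hat a&=a+ka^2,\qquad
 k=\Big(\frac{67}{36}-\frac{\pi^2}{12}\Big)N-\frac{5}{18}n_f,\\
 H(\beta)&=1+\zeta_2+\beta^2
 +\coth^2\!\beta\Big[\Li_3({\rm e}^{-2\beta})
 +\beta\,\Li_2({\rm e}^{-2\beta})-\zeta_3+\zeta_2\beta
 +\frac{\beta^3}{3}\Big]\nonumber\\
 &\quad+\coth\beta\Big[\Li_2({\rm e}^{-2\beta})
 -2\beta\ln(1-{\rm e}^{-2\beta})-\zeta_2(1+\beta)-\beta^2
 -\frac{\beta^3}{3}\Big].
\label{eq:H}
\end{align}
Only the explicit powers of $\beta$ change under
$\gamma\to\gamma-i\pi$, and one finds
\begin{align}
 H(\gamma-i\pi)&=H(\gamma)-\pi^2(c-1)F-i\pi h,
\label{eq:Hcont}\\
 h&=c^2\Li_2(\xi)-2c\ln(1-\xi)
 +(c-1)\big[c(\gamma^2-\zeta_2)-2\gamma\big].
\label{eq:h}
\end{align}

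For $\lambda|b|\ll1$ the two vertices in Eq.~(\ref{eq:Win}) can be
expanded in local junctions $U^\dagger(0)\,O\,U(0)$ of four lines, where
$O$ is an invariant color matrix. There are two such matrices, the
identity and
\begin{equation}
 E=N^2|s\rangle\langle s|-1=-2N\,t_1\cdot t_2,\qquad
 E^2=N^2-1+(N^2-2)E .
\label{eq:E}
\end{equation}
Up to powers of $\lambda|b|$, therefore,
\begin{equation}
 \Win(b)=C_0(b,\mu)+C_E(b,\mu)\,\eta(\mu),\qquad
 \eta(\mu)=\langle U^\dagger EU\rangle_\mu .
\label{eq:OPE}
\end{equation}
The coefficients $C_0$ and $C_E$ are independent of the IR cutoff and
equal one at lowest order. The number $\eta$ measures the excess of
singlet pairs over their statistical weight $1/N^2$.

The two junctions mix under renormalization \cite{BNS},
$d\langle O\rangle/d\ln\mu=-\langle\bG O\rangle$. Since
$U^\dagger U=1$, we have $\bG 1=0$ to all orders. Writing
$\bG E=\Delta E-\Sigma$, we obtain
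\begin{equation}
 \frac{d\eta}{d\ln\mu}=\Sigma(a,\gamma)-\Delta(a,\gamma)\,\eta .
\label{eq:RGE}
\end{equation}
If $\Sigma$ vanished, a color-averaged pair would keep $\eta=0$ at all
scales and the cutoff would cancel. Bloch-Nordsieck violation is thus
described, to all orders, by the source $\Sigma$ and the relaxation rate
$\Delta$.

\section{Second-order color mixing in the vicinity of the annihilation
point}
\label{sec:second}

Let $3$ and $4$ label the lines conjugate to $1$ and $2$. Their color
generators act on a junction as $\bT_{1,2}^aO=-O\,t^a_{1,2}$ and
$\bT^a_{3,4}O=t^a_{1,2}O$.

Through two loops, each term of $\bG$ correlates at most three lines.
One side of the cut then contributes at most one line. A single
conjugate line acting on the vacuum can be replaced by an outgoing line,
because the in- and out-states of one heavy quark coincide. Each term is
therefore that of a time-ordered amplitude or of its complex conjugate,
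and we may use the result of Ferroglia, Neubert, Pecjak and Yang
\cite{FNPY}:
\begin{align}
 \bG&=-\sum_{I<J}\bT_I\cdot\bT_J\,G(\beta_{IJ})
 +\frac{a^2}{2}\sum_{I<J<K}if^{abc}\bT_I^a\bT_J^b\bT_K^c\,\Phi_{IJK},
\label{eq:FNPY}\\
 \Phi_{123}&=\sum_{I,J,K=1}^{3}\epsilon_{IJK}\,
 \hat g(\beta_{IJ})\,\beta_{KI}\coth\beta_{KI},\nonumber\\
 \hat g(\beta)&=\coth\beta\big[\beta^2+2\beta\ln(1-{\rm e}^{-2\beta})
 -\Li_2({\rm e}^{-2\beta})+\zeta_2\big]-\beta^2-\zeta_2 .\nonumber
\end{align}
The single-line terms have been absorbed, by color conservation, into
the normalization $G(0)=0$. In our case the angles are
\begin{equation}
 \beta_{12}=\gamma-i\pi,\quad \beta_{34}=\gamma+i\pi,\quad
 \beta_{14}=\beta_{23}=\gamma,\quad \beta_{13}=\beta_{24}=0 .
\end{equation}

Using $\bT_1\cdot\bT_4=-\CF-\bT_1\cdot\bT_2-\bT_1\cdot\bT_3$ and
Eq.~(\ref{eq:Hcont}), the first sum in Eq.~(\ref{eq:FNPY}) becomes
\begin{equation}
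 D\,\bT_1\cdot\bT_2+2G(\gamma)\,(\bT_1\cdot\bT_3+\CF),\qquad
 D=\pi^2a^2N(c-1)F .
\label{eq:dip}
\end{equation}
Here $\bT_1\cdot\bT_2$ is multiplication by $-E/2N$, while
$\bT_1\cdot\bT_3+\CF$ annihilates $1$ and multiplies $E$ by $N/2$.

For the triple $(1,2,3)$ we have
\begin{equation}
 \Phi_{123}=-F\,[\hat g(\gamma-i\pi)-\hat g(\gamma)]
 -i\pi c\,[\hat g(\gamma)-\hat g(0)],\qquad
 {\rm Re}\,\Phi_{123}=\pi^2(c-1)F .
\end{equation}
Its color operator is $\Theta O=if^{abc}t_1^c\,O\,t_1^at_2^b$. The Fierz
identity gives
$if^{abc}t^cYt^a=\frac12\Tr(t^bY)-\frac12t^b\,\Tr Y$ for any $N\times N$
matrix $Y$, whence
\begin{equation}
 \Theta\,1=\tfrac14E,\qquad \Theta E=-\tfrac12N\CF .
\end{equation}
The triple $(2,1,4)$ gives the same contribution by symmetry, and the
remaining two give the complex conjugate. The second sum in
Eq.~(\ref{eq:FNPY}) is thus $(2D/N)\Theta$.

On the identity the two sums give $-DE/2N$ and $+DE/2N$, which confirms
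$\bG1=0$. On $E$ they give, with Eq.~(\ref{eq:E}),
\begin{align}
 \Sigma&=2\pi^2a^2N\CF(c-1)F+{\cal O}(a^3),
\label{eq:Sigma2}\\
 \Delta&=N\,G(\gamma)-\frac{\pi^2}{2}a^2(N^2-2)(c-1)F+{\cal O}(a^3).
\label{eq:Delta}
\end{align}
We shall see that Eq.~(\ref{eq:Sigma2}) reproduces the divergence of
Refs.~\cite{DFT,CMNT}. Note that $\Delta_1=NF$ is positive.

\section{All-order relation between annihilation and production}
\label{sec:allorder}

Suppose now that the theory is conformal. The case of interest is QCD at
the zero of Eq.~(\ref{eq:beta}),
$\epsilon=-\beta_0a/4+{\cal O}(a^2)$ \cite{BMMS}, where the Wilson line
has no marginal coupling that could run. Equation (\ref{eq:RGE}) is then
solved by
\begin{equation}
 \eta(\mu)=\eta_*+(\lambda/\mu)^\Delta\,[\eta(\lambda)-\eta_*],\qquad
 \eta_*=\Sigma/\Delta .
\label{eq:fixed}
\end{equation}
Hence the resummed cross-section tends to $C_0+C_E\eta_*$ as
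$\lambda\to0$, however the contours are closed. We evaluate this limit
by choosing a state in which $\eta=\eta_*$ from the outset.

Parameterize the interior of the backward light cone of the origin by
$x=-{\rm e}^{-\tau}u$, with $u$ on the unit hyperboloid
${\mathbb H}^{d-1}$. This region is Weyl equivalent to
${\mathbb R}\times{\mathbb H}^{d-1}$. Dilatations become translations of
the time $\tau$, and the annihilation point lies at $\tau=+\infty$. The
world-lines become static charges a distance $\gamma$ apart. Let $K_0$
and $K_2$ be the Hamiltonians without and with these charges. The
Minkowski vacuum, restricted to the cone, is the Gibbs state
${\rm e}^{-2\pi K_0}/Z_0$ \cite{thermal}. The state we choose is
${\rm e}^{-2\pi K_2}/Z_2$.\footnote{Traces are shorthand for path
integrals on $S^1\times{\mathbb H}^{d-1}$ continued to real time. We use
only their periodicity and analyticity, and not the positivity of the
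Hilbert space, which need not hold for non-integer $d$.}

The ratio $Z_2/Z_0$ is the correlator of two Polyakov loops on
$S^1\times{\mathbb H}^{d-1}$. This space is Weyl equivalent to flat
Euclidean space, since
\begin{equation}
 dr^2+r^2d\phi^2+d{\bf y}^2
 =r^2\Big[d\phi^2+\frac{dr^2+d{\bf y}^2}{r^2}\Big].
\end{equation}
Placing both charges at ${\bf y}=0$, we get
\begin{equation}
 \frac{Z_2}{Z_0}=N^2{\cal Z}(\gamma),\qquad
 {\cal Z}(\gamma)=\langle W(C_1)\,W(C_2)\rangle .
\label{eq:Z}
\end{equation}
Here $W(C)=N^{-1}\Tr\,P\exp(ig\oint_CA)$, and $C_1,C_2$ are concentric,
coplanar, oppositely oriented circles whose radii have the ratio
${\rm e}^\gamma$. Perimeter terms vanish in dimensional regularization.

We next introduce two operators supported at finite $\tau$. The first,
$Y$, removes the two charges by joining them with a gauge link at
$\tau=0$. Its corners are renormalized at a fixed scale of the
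hyperbolic frame. In flat space
$Y(t)={\rm e}^{iK_0t}Y{\rm e}^{-iK_2t}$ is a link of size
${\rm e}^{-t}$ close to the origin. The leading operator in its
short-distance expansion is $J$, which has scaling dimension $\Gamma_J$.
Therefore
\begin{equation}
 {\rm e}^{\Gamma_Jt}\,Y(t)\longrightarrow\kappa\,J(0),\qquad
 t\to+\infty,
\label{eq:Y}
\end{equation}
with a constant $\kappa\neq0$ that does not depend on the state.

The second operator, $B$, is $J^\dagger(b)$ for $b$ inside the backward
cone, with one modification. At a distance $\ell\gg|b|$ its two paths
are bent smoothly so as to merge with the static ones. The bending
produces corrections that vanish as powers of $|b|/\ell$.

Consider the function
\begin{equation}
 f(t)=\frac1{Z_2}\Tr\big[{\rm e}^{-2\pi K_2}B\,Y(t)\big]
 =\frac1{Z_2}\Tr\big[{\rm e}^{-(2\pi+it)K_2}B\,{\rm e}^{itK_0}Y\big].
\end{equation}
It is analytic for $0<{\rm Im}\,t<2\pi$, and cyclicity of the trace
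gives the Kubo-Martin-Schwinger condition
\begin{equation}
 f(t+2\pi i)=\frac{Z_0}{Z_2}\,\langle0|Y(t)\,B|0\rangle .
\end{equation}
By Eq.~(\ref{eq:Y}), the product ${\rm e}^{\Gamma_Jt}f(t)$ has a limit
as ${\rm Re}\,t\to+\infty$ along each edge of the strip. At any order in
$a$ it grows inside the strip at most like a power of $t$, that is, of
the logarithm of the size of the link. The Phragm\'en-Lindel\"of
principle then shows that it is bounded in the half-strip and that the
two limits coincide. Cancelling $\kappa$, we find
\begin{equation}
 \frac1{Z_2}\Tr\big[{\rm e}^{-2\pi K_2}B\,J(0)\big]
 =\frac{{\rm e}^{2\pi i\Gamma_J}}{N^2{\cal Z}}\,
 \langle0|J(0)\,B|0\rangle .
\label{eq:KMS}
\end{equation}
It remains to identify the two sides for $\ell\to\infty$.

On the left, the Gibbs state is prepared by cutting the lines at any
sufficiently early time $\tau_0$ and joining amplitude and conjugate
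amplitude through an imaginary-time segment of length $2\pi$. This
closes the contours far from the vertices, so Eq.~(\ref{eq:OPE})
applies. The state is independent of $\tau_0$ and contains no scale.
Hence $\eta$ cannot depend on $\mu$, and Eq.~(\ref{eq:RGE}) forces
$\eta=\eta_*$. The left-hand side is $C_0+C_E\eta_*$.

On the right, the operators stand in the opposite order and the $N^2$
colors are summed. A CPT transformation turns the incoming lines into
outgoing ones and gives
$\langle0|J(0)J^\dagger(b)|0\rangle=N^2\Wout(-b)$. Now $\Wout(b)$ is a
superposition of waves ${\rm e}^{-iP\cdot b}$ with $P$ in the forward
cone, so it is analytic when ${\rm Im}\,b$ lies in the backward cone. It
is also homogeneous of degree $-2\,{\rm Re}\,\Gamma_J$. Continuing along
${\rm e}^{i\sigma}b$, $0\le\sigma\le\pi$, we obtain
\begin{equation}
 \Wout(-b)={\rm e}^{-2\pi i\,{\rm Re}\,\Gamma_J}\,\Wout(b).
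\end{equation}

Inserting these results into Eq.~(\ref{eq:KMS}), we arrive at
\begin{equation}
 \boxed{\;
 \lim_{\lambda\to0}\Win(b)=C_0+C_E\,\frac{\Sigma}{\Delta}
 ={\cal R}\,\Wout(b),\qquad
 {\cal R}=\frac{\exp(-2\pi\,{\rm Im}\,\Gamma_J)}
 {\langle W(C_1)\,W(C_2)\rangle}\; }
\label{eq:main}
\end{equation}
Both sides are boundary values of functions analytic in the same tube.
The equality therefore extends from the backward cone to all $b$,
including transverse separations. In a conformal theory, then, the
resummed non-cancelling divergences change the normalization of the
eikonal cross-section and leave its spectrum equal to that of
production.

\section{Third-order non-cancelling contributions}
\label{sec:third}

In the $\overline{\rm MS}$ scheme $\Sigma$, $\Delta$ and $\Gamma_J$ do
not depend on $\epsilon$. Their values at the critical point are thus
those of four-dimensional QCD. Writing
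$\eta_*=\eta_1a+\eta_2a^2+\ldots$, we have
\begin{equation}
 \Sigma_2=\Delta_1\eta_1,\qquad
 \Sigma_3=\Delta_1\eta_2+\Delta_2\eta_1 .
\label{eq:S23}
\end{equation}
The three-loop source is consequently fixed by Eq.~(\ref{eq:main}) at
two loops.

We begin with ${\cal R}$. As shown in the Appendix, at the critical
point
\begin{equation}
 \ln{\cal Z}=2\pi^2\CF\hat a+\frac{\pi^2}{2}N\CF a^2
 +\frac{\pi^4\CF}{N}(c-1)^2a^2+{\cal O}(a^3).
\label{eq:lnZ}
\end{equation}
From Eqs.~(\ref{eq:G}) and (\ref{eq:Hcont}),
$-2\pi\,{\rm Im}\,\Gamma_J=2\pi^2\CF(\hat ac+\frac N2a^2h)$, so that
\begin{equation}
 \ln{\cal R}=2\pi^2\CF(c-1)\hat a
 +a^2\Big[\pi^2N\CF\Big(h-\frac12\Big)
 -\frac{\pi^4\CF}{N}(c-1)^2\Big]+{\cal O}(a^3).
\label{eq:lnR}
\end{equation}

The coefficients $C_0$ and $C_E$ are the finite parts of on-shell matrix
elements, in which purely virtual diagrams are scaleless. For a real
gluon of momentum $q$ we use the variables
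\begin{equation}
 \omega^2=4{\rm e}^{-\gamma}(v_1\cdot q)(v_2\cdot q),\qquad
 u=\ln\frac{v_1\cdot q}{v_2\cdot q}\in[-\gamma,\gamma],\qquad
 n=\frac q\omega .
\label{eq:var}
\end{equation}
The emission probability from a singlet vertex is (see the Appendix)
\begin{equation}
 dP=a\CF\frac{d\omega}{\omega}\Big(\frac\mu\omega\Big)^{2\epsilon}
 d\Omega\,\Big[1-\epsilon\ln\frac{\rho}{1-\xi}
 +{\cal O}(\epsilon^2)\Big],\qquad
 \rho=\frac{\cosh\gamma-\cosh u}{\sinh\gamma}.
\label{eq:dP}
\end{equation}
Here $d\Omega$ is $\rho\,du$ times the normalized average over
transverse directions, and $\int d\Omega=2F$. We define
\begin{equation}
 M=-\int d\Omega\,\ln\frac{\rho}{1-\xi},\qquad
 \Lambda(b)=\int d\Omega\,\ln(i\mu\,n\cdot b\,{\rm e}^{\gamma_{\rm E}}).
\end{equation}
The $\omega$ integral of ${\rm e}^{-iq\cdot b}$ produces
$\Gamma(-2\epsilon)(i\mu\,n\cdot b)^{2\epsilon}$, whence
\begin{equation}
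 \int dP\,{\rm e}^{-iq\cdot b}
 =-\frac{a\CF}{2}\Big[\frac{2F}{\epsilon}+M+2\Lambda\Big]
 +{\cal O}(\epsilon).
\end{equation}
A pair that annihilates after emitting one gluon must have been an
octet. The color matrix multiplying this integral is therefore the octet
projector normalized to unit average, $1-E/(N^2-1)$. We read off
\begin{equation}
 C_0^{(1)}=\Wout^{(1)}=-\frac{\CF}{2}(M+2\Lambda),\qquad
 C_E^{(1)}=\frac{M+2\Lambda}{4N}.
\label{eq:C1}
\end{equation}
The equality $C_0^{(1)}=\Wout^{(1)}$ holds for every $\epsilon$, so
setting $\epsilon$ to its critical value adds nothing to $C_0-\Wout$ at
order $a^2$.

At first order Eq.~(\ref{eq:main}) now gives
\begin{equation}
 \eta_1=2\pi^2\CF(c-1).
\label{eq:eta1}
\end{equation}
Then $\Delta_1\eta_1$ agrees with Eq.~(\ref{eq:Sigma2}), which was
obtained independently. This also explains the form of the two-loop
divergence. The factor $NF$ is the rate at which gluon radiation mixes
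singlet and octet. The factor $a\eta_1$ is the Boltzmann excess of
singlets, at temperature $1/2\pi$, in the hyperbolic Coulomb potential
$\alpha_s\,t_1\cdot t_2(\coth\gamma-1)$.

At second order we need only the difference $C_0-\Wout$. Tree-level soft
currents are the same for incoming and outgoing lines, so this
difference comes from the one-loop current alone \cite{CMNT}. That
current equals $Nj$ times the tree current. For outgoing lines the
result of Refs.~\cite{BCM,CM} reads, in the variables (\ref{eq:var}),
\begin{align}
 j_{\rm out}&=-\frac a4\Big(\frac\mu\omega\Big)^{2\epsilon}
 \Big\{\frac1{\epsilon^2}+\frac{\gamma(c-1)+i\pi(2-c)}{\epsilon}
 +i\pi c\big[\gamma-\varphi-2\ln(1-\xi)\big]+\ldots\Big\},
\label{eq:jout}\\
 \varphi&=\frac{\gamma\sinh\gamma-u\sinh u}{\cosh\gamma-\cosh u}.
\nonumber
\end{align}
The dots stand for a real finite term and for terms of order $\epsilon$.
For incoming lines
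$j_{\rm in}={\rm e}^{-2\pi i\epsilon}j_{\rm out}$, by Eq.~(3.8) of
Ref.~\cite{CMNT}.\footnote{We take only the outgoing current from
Ref.~\cite{CM}. Reversing the sign of its imaginary part, as suggested
there for incoming lines, would miss the two-loop divergence.}
Expanding the phase, we find
\begin{align}
 2N\,{\rm Re}(j_{\rm in}-j_{\rm out})
 &=\pi^2aN\Big(\frac\mu\omega\Big)^{2\epsilon}
 \big[c-1+\epsilon\psi+{\cal O}(\epsilon^2)\big],\\
 \psi&=c\varphi-\gamma+2c\ln(1-\xi).\nonumber
\end{align}
We integrate this against $dP\,{\rm e}^{-iq\cdot b}$. The $\omega$
integral is now $\Gamma(-4\epsilon)(i\mu\,n\cdot b)^{4\epsilon}$, and
with $\Psi=\int d\Omega\,\psi$ we obtain
\begin{equation}
 \Win^{(2)}-\Wout^{(2)}=-\frac{\pi^2}{4}N\CF
 \Big\{(c-1)\Big[\frac{2F}{\epsilon}+M+4\Lambda\Big]+\Psi\Big\}.
\label{eq:diff}
\end{equation}
The pole belongs to $\eta$, and the finite part is
$C_0^{(2)}-\Wout^{(2)}$. The two integrals are evaluated in the
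Appendix:
\begin{align}
 M&=2c\big[\zeta_2-\Li_2(\xi)+2\gamma\ln(1-\xi)\big]-2-2\gamma(c-1),
\label{eq:M}\\
 \Psi&=2c(\gamma^2-F)+2F\big[2c\ln(1-\xi)-\gamma\big].
\label{eq:Psi}
\end{align}

The second order of Eq.~(\ref{eq:main}) now yields
\begin{align}
 \eta_2&={\cal R}_2-\big[C_0^{(2)}-\Wout^{(2)}\big]
 -\eta_1\big[C_E^{(1)}-\Wout^{(1)}\big]\nonumber\\
 &={\cal R}_2+\frac{\pi^2}{4}N\CF\big[\Psi-(c-1)M\big].
\label{eq:eta2a}
\end{align}
The function $\Lambda(b)$ has cancelled, as it must. With
Eq.~(\ref{eq:lnR}) this becomes
\begin{equation}
 \eta_2=k\eta_1+\frac{N^2-2}{2(N^2-1)}\,\eta_1^2+\pi^2N\CF X,\qquad
 X=h-\frac12+\frac{\Psi-(c-1)M}{4}.
\label{eq:eta2}
\end{equation}
Substituting Eqs.~(\ref{eq:h}), (\ref{eq:M}) and (\ref{eq:Psi}), we get
\begin{equation}
 X=\frac{c(3c-1)}{2}\Li_2(\xi)+c(\gamma-3)\ln(1-\xi)
 +(c-1)\Big[c\Big(\gamma^2-\frac{\pi^2}{4}\Big)-3\gamma+1\Big].
\label{eq:X}
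\end{equation}

The last term of Eq.~(\ref{eq:Delta}) equals
$-a^2\Delta_1\eta_1(N^2-2)/[2(N^2-1)]$. In Eq.~(\ref{eq:S23}) it cancels
the $\eta_1^2$ term of Eq.~(\ref{eq:eta2}). Our result for the
three-loop source is therefore
\begin{equation}
 \boxed{\;
 \Sigma_3=\pi^2N\CF\Big\{4k\,(c-1)F
 +N\big[(c-1)\,H(\gamma)+F\,X(\gamma)\big]\Big\}\; }
\label{eq:Sigma}
\end{equation}
or, equivalently,
\begin{equation}
 \Sigma=2\pi^2N\CF\,G(\gamma)
 \Big[\hat a\,(c-1)+\frac N2a^2X\Big]+{\cal O}(a^4).
\label{eq:Sigmafact}
\end{equation}

Two limits provide checks. At high energy $h\to0$ and $\Psi\to2$. The
constant $\Psi/4$, which comes from the soft current, cancels the
constant $-\frac12$, which comes from the two-loop circular Wilson loop.
What remains is
\begin{equation}
 X=\xi\Big(2\gamma^2-7\gamma+6-\frac{\pi^2}{2}\Big)
 +{\cal O}(\xi^2\gamma^2).
\end{equation}
Thus $\Sigma_3$ is of order $(m^4/Q^4)\ln^3(Q^2/m^2)$. Its vanishing is
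required by IR safety at high energy \cite{FGT}, but it was not imposed
anywhere in the calculation.

At small velocity the logarithms and the $1/\gamma^2$ terms in
Eq.~(\ref{eq:X}) cancel, leaving $X\simeq(\zeta_2-2)/\gamma$. The square
bracket in Eq.~(\ref{eq:Sigmafact}) tends to
\begin{equation}
 \frac a\gamma\Big[1+a\Big(\frac{31}{36}N-\frac5{18}n_f\Big)\Big],
\end{equation}
which contains the one-loop correction to the static potential
\cite{pot}, as the Boltzmann interpretation demands.

\section{Resummation of the non-cancelling logarithms}
\label{sec:resum}

We return to QCD with a running coupling. For on-shell, color-averaged
quarks, regularized by $\epsilon<0$, both $a$ and $\eta$ vanish as
$\mu\to0$. Solving Eqs.~(\ref{eq:beta}) and (\ref{eq:RGE}) in powers of
$a$ gives
\begin{equation}
 \Win=C_0+C_E\Big\{-\frac{a^2\Sigma_2}{4\epsilon}
 +a^3\Big[\frac{(\beta_0-NF)\Sigma_2}{24\epsilon^2}
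 -\frac{\Sigma_3}{6\epsilon}\Big]+{\cal O}(a^4)\Big\}.
\label{eq:poles}
\end{equation}
Together with Eqs.~(\ref{eq:Sigma2}), (\ref{eq:C1}) and
(\ref{eq:Sigma}), this fixes all IR poles through three loops. The first
term is $-\alpha_s^2N\CF(c-1)F/2\epsilon$, in agreement with Eq.~(3.16)
of Ref.~\cite{CMNT}. Given the usual factorization of soft gluons from
massive quarks, the same curly bracket governs the full Drell-Yan
cross-section. In that case $C_0$ and $C_E$ are replaced by the finite
color-averaged and color-correlated cross-sections, each of which starts
with the Born term.

Now let the contours be closed at a physical scale
$\lambda\gg\Lambda_{\rm QCD}$, with a boundary value
$\eta(\lambda)={\cal O}(a)$. Put
\begin{equation}
 a=a(\mu),\quad a_\lambda=a(\lambda),\quad z=\frac{a}{a_\lambda},\quad
 \nu=\frac{2NF}{\beta_0},\quad
 \delta=\frac{\Delta_2}{\Delta_1}-\frac{\beta_1}{4\beta_0}.
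\end{equation}
At $\epsilon=0$, and to the order we have computed, Eq.~(\ref{eq:RGE})
reads
\begin{equation}
 a\frac{d\eta}{da}=\nu(1+\delta a)\big(\eta-\eta_1a-\eta_2a^2\big).
\end{equation}
The homogeneous solution is $a^\nu{\rm e}^{\nu\delta a}$. Varying the
constant and expanding to first order in $\delta$ gives
\begin{align}
 \eta(\mu)&=z^\nu\big[1+\nu\delta(a-a_\lambda)\big]\eta(\lambda)
 +\nu\eta_1a\,(1+\nu\delta a)\,\frac{1-z^{\nu-1}}{\nu-1}\nonumber\\
 &\quad+\nu\big[\eta_2+(1-\nu)\delta\eta_1\big]a^2\,
 \frac{1-z^{\nu-2}}{\nu-2}.
\label{eq:NLL}
\end{align}
The values $\nu=1,2$ are to be understood as limits. With
$L=\ln(\mu/\lambda)$, this expression sums the towers $a(aL)^n$ and
$a^2(aL)^n$. The error is of order $a^3(aL)^n$.

Finally, we evolve the two vertices from $\mu_b\sim1/|b|$ to a hard
scale $\mu_h$ and obtain
\begin{equation}
 \Win(b,\mu_h)=\exp\Big\{-\int_{\mu_b^2}^{\mu_h^2}\frac{d\mu^2}{\mu^2}\,
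 {\rm Re}\,\Gamma_J\big(a(\mu),\gamma\big)\Big\}
 \Big[C_0(b,\mu_b)+C_E(b,\mu_b)\,\eta(\mu_b)\Big].
\label{eq:final}
\end{equation}
This is the finite-angle counterpart of the resummed cross-section of
Ref.~\cite{KKS}. Up to powers of $\lambda|b|$, its dependence on the IR
cutoff is contained entirely in Eq.~(\ref{eq:NLL}).

\section{Concluding remarks}
\label{sec:concl}

We have extended the world-line resummation of the Drell-Yan
cross-section to the orders at which real and virtual soft gluons no
longer compensate each other. The results are the following.
\begin{itemize}
\item In a conformal theory the non-cancelling terms sum to the finite
factor ${\cal R}$ of Eq.~(\ref{eq:main}), to all orders and for every
cusp angle.
\item In QCD the source of these terms is now known to three loops,
Eq.~(\ref{eq:Sigma}), and their relaxation rate to two loops,
Eq.~(\ref{eq:Delta}). They give the complete three-loop IR poles and the
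next-to-leading tower of logarithms.
\item Equation (\ref{eq:main}) gains one loop at every order: the
$(n+1)$-loop source follows from $n$-loop quantities.
\end{itemize}

The analysis is perturbative and holds at fixed $\gamma$. The explicit
expansions do not apply to velocities of order $\alpha_s$, where Coulomb
exchanges must be summed as well. In QCD the boundary value
$\eta(\lambda)$ depends on how the quarks are prepared, and its
influence is damped only by the factor $z^\nu$. Finally,
Eq.~(\ref{eq:Sigma}) has passed the checks described in Section
\ref{sec:third}, but it has not been compared with a diagrammatic
three-loop calculation.

\appendix
\section{}

We derive here Eqs.~(\ref{eq:lnZ}), (\ref{eq:dP}), (\ref{eq:jout}),
(\ref{eq:M}) and (\ref{eq:Psi}).

For the ordinary circular Wilson loop, without scalar coupling, in
planar ${\cal N}=4$ Yang-Mills theory, Beccaria, Giombi and Tseytlin
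\cite{BGT} found
\begin{equation}
 \langle W\rangle=1+\frac{\lambda_t}{8}
 +\Big(\frac1{192}+\frac1{128\pi^2}\Big)\lambda_t^2+\ldots,\qquad
 \lambda_t=4\pi^2Na .
\end{equation}
In that theory $\hat a=a-\pi^2Na^2/12$. By non-Abelian exponentiation
the two-loop term of $\ln\langle W\rangle$ is proportional to $N\CF$, so
their result can be written for any $N$ as
\begin{equation}
 \ln\langle W\rangle=\pi^2\CF\hat a+\frac{\pi^2}{4}N\CF a^2
 +{\cal O}(a^3).
\label{eq:circle}
\end{equation}

In this form it holds at the critical point for any matter content. To
this order matter fields, including the $\epsilon$-scalars of
dimensional reduction, enter only through the one-loop gluon
self-energy. The free Euclidean propagator is proportional to
$(1+\epsilon L_x)/x^2$, where
$L_x=\ln(\mu^2x^2{\rm e}^{2\gamma_{\rm E}}/4)$. Up to gauge terms, a
change of the matter content multiplies it by
$1+a(\frac14\delta\beta_0L_x+k')$, with some constant $k'$. It also
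shifts the critical value of $\epsilon$ by $-a\,\delta\beta_0/4$. The
logarithms cancel, and the net effect is to rescale one-gluon exchange
by $1+k'a$. This changes $\ln\langle W\rangle$ and $\pi^2\CF\hat a$ by
the same amount.

The connected correlator of the two circles starts with two-gluon
exchange. One propagator integrated over both circles has the magnitude
\begin{equation}
 y=2\pi a\int_0^{2\pi}\frac{\cos\phi\,d\phi}{2(\cosh\gamma-\cos\phi)}
 =2\pi^2a(c-1).
\end{equation}
Each loop, expanded to second order, supplies the color factor
$\delta^{ab}/4N$, and there are two contractions. The connected part is
thus $2(N^2-1)y^2/16N^2=\CF y^2/4N$. Adding twice
Eq.~(\ref{eq:circle}) gives Eq.~(\ref{eq:lnZ}).

To obtain Eq.~(\ref{eq:dP}), we integrate over the modulus of the
transverse momentum with the mass-shell condition. The phase space,
multiplied by the squared coupling, becomes
\begin{equation}
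 \frac a2\,\frac{{\rm e}^{\epsilon\gamma_{\rm E}}}{\Gamma(1-\epsilon)}
 \Big(\frac{\mu^2}{q_\perp^2}\Big)^{\epsilon}
 \frac{d(v_1\cdot q)\,d(v_2\cdot q)}{\sinh\gamma},\qquad
 q_\perp^2=\frac{\omega^2\rho}{1-\xi}.
\end{equation}
It is to be multiplied by the squared current
$2\CF(\cosh\gamma-\cosh u)/[(v_1\cdot q)(v_2\cdot q)]$. Since
$d\ln(v_1\cdot q)\,d\ln(v_2\cdot q)=du\,d\omega/\omega$,
Eq.~(\ref{eq:dP}) follows.

Reference \cite{CM} gives the one-loop current for two outgoing massive
lines as
\begin{equation}
 j_{\rm out}=-\frac a4
 \Big[\frac{\mu^2\cosh\gamma}{2(v_1\cdot q)(v_2\cdot q)}\Big]^\epsilon
 \Big[\frac1{\epsilon^2}+\frac{R_{-1}+i\pi I_{-1}}{\epsilon}
 +R_0+i\pi I_0+\ldots\Big],
\end{equation}
with real coefficients
\begin{align}
 R_{-1}&=\ln v_+-\frac{v_-}{v}\sum_{i=1,2}\ln\frac{\alpha_i}{v_+},\qquad
 I_{-1}=2-\frac1v,\nonumber\\
 I_0&=\frac2v\Big[\frac{\sum_i(\alpha_i-v_-)\ln(\alpha_i/v_+)}
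 {2(1-\alpha_1-\alpha_2)}+\Big(\frac12+v\Big)\ln v_+-\ln v\Big].
\end{align}
In our variables $v=\tanh\gamma$,
$v_\pm={\rm e}^{\pm\gamma}/(2\cosh\gamma)$ and
$\alpha_{1,2}={\rm e}^{\mp u}/(2\cosh\gamma)$. Hence
$R_{-1}=\ln v_++\gamma(c-1)$, and the fraction inside $I_0$ equals
$(\gamma-\varphi)/2$. The prefactor is
$(\mu/\omega)^{2\epsilon}v_+^{-\epsilon}$. Expanding
$v_+^{-\epsilon}$ and using $v/v_+=1-\xi$, we obtain
Eq.~(\ref{eq:jout}).

Equation (\ref{eq:Psi}) follows from $\int d\Omega=2F$ and
\begin{equation}
 \int d\Omega\,\varphi=\frac1{\sinh\gamma}\int_{-\gamma}^{\gamma}du\,
 (\gamma\sinh\gamma-u\sinh u)=2(\gamma^2-F).
\end{equation}

For $M$ we put $s=\gamma-u$, so that
$\rho=(1-{\rm e}^{-s})(1-\xi{\rm e}^{s})/(1-\xi)$. The symmetry
$s\to2\gamma-s$ gives
\begin{equation}
 M=-2\int_0^{2\gamma}ds\,\rho\,\ln\frac{1-{\rm e}^{-s}}{1-\xi}.
\end{equation}
We integrate by parts, using the primitive
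$cs-[1-{\rm e}^{-s}+\xi({\rm e}^s-1)]/(1-\xi)$ of $\rho$. Both boundary
terms vanish, and
\begin{equation}
 M=2c\int_0^{2\gamma}\frac{s\,ds}{{\rm e}^s-1}-2
 -\frac{4\gamma\xi}{1-\xi}.
\end{equation}
The remaining integral is $\zeta_2-\Li_2(\xi)+2\gamma\ln(1-\xi)$, and
$2\xi/(1-\xi)=c-1$. This is Eq.~(\ref{eq:M}).

\end{document}
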